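# A characterization of Poisson boundary pairs of groups and measured groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarti and Savini proved that the backward and forward Poisson boundaries of a random walk with a stationary probability on a measured groupoid form a boundary pair. We weaken the hypothesis to recurrence, strengthen the conclusion, and prove the converse of the strengthened statement. A pair of spaces is a pair of backward and forward Poisson boundaries if and only if both are amenable and the pair is *jointly strongly approximately transitive*. For a locally compact group, this characterizes the measure classes that are Poisson boundaries, and those that are Poisson boundaries of symmetric walks. We give applications to subgroups of finite covolume and to Patterson–Sullivan measures.

## 1. Introduction

### Setting

Let $\mathcal G$ be a standard Borel groupoid with unit space $X$, source $s$, target $t$, Haar system $(\lambda^x)$ and quasi-invariant probability $\mu$ on $X$, as in [AR]. Put $\nu=\int\lambda^x\,d\mu(x)$. A check denotes the image of a measure under inversion, so $\check\nu\sim\nu$. Locally compact second countable (lcsc) groups are the case where $X$ is a point.

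A *$\mathcal G$-space* is a standard Borel space $p:B\to X$ with a Borel action of $\mathcal G$ and a probability $\beta=\int\beta^x\,d\mu(x)$, where $\beta^x$ is a probability on $p^{-1}(x)$ and
$$g\beta:=g_*\beta^{s(g)}\sim\beta^{t(g)}\qquad\text{for $\nu$-a.e. }g.$$
Factor maps and isomorphisms preserve fibres and measure *classes*, and are equivariant almost everywhere. We call $B$ *amenable* if the groupoid $B\rtimes\mathcal G$ is amenable. A *boundary pair* [BF14, SS] is a pair of amenable $\mathcal G$-spaces such that both projections $B_-*B_+\to B_\pm$ of the fibre product are relatively isometrically ergodic (see §5).

A *step law* is a measure $\pi\sim\nu$ whose marginals $t_*\pi$ and $s_*\pi$ equal the same $\sigma$-finite measure $m$. Disintegrate $\pi=\int\pi^x\,dm(x)$ along $t$. The $\pi$-walk from $x$ is $g_1\cdots g_n$, where $g_1$ has law $\pi^x$ and $g_{n+1}$ has conditional law $\pi^{s(g_n)}$. Its Poisson boundary [K05] is a $\mathcal G$-space $B_\pi$, with harmonic measure $\theta_\pi=\int\theta_\pi^x\,d\mu(x)$.

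We call $\pi$ *normalized* if $m=\mu$. We call it *recurrent* if, for every Borel $U\subset X$ and a.e. $x\in U$, almost surely $s(g_n)\in U$ for some $n\ge1$. Normalized step laws are recurrent by Poincaré's theorem.

### Previous results

Sarti and Savini [SS, Theorem 2] proved that $(B_{\check\pi},B_\pi)$ is a boundary pair for every normalized step law. This extends the theorem of Bader and Furman for groups [BF14], which strengthens Kaimanovich's double ergodicity theorem [K03] (see also [K95] for recurrent covering operators). Bader and Furman have since treated certain dependent stationary processes [BF25]. These results all give necessary conditions for being a Poisson boundary.

Another necessary condition is due to Jaworski [J94, J95]: Poisson boundaries of groups are *strongly approximately transitive* (SAT). In the form used in [FG], this means that $\sup_g g\beta(A)=1$ for every non-null set $A$.

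Realization theorems for time-homogeneous walks concern particular spaces:

* The trivial space is a Poisson boundary of every amenable group [KV, Ros] and groupoid [CL, BK]. Alpeev [Al] determined the countable groups that have a walk with exactly one of its two boundaries trivial.
* Discretization realizes boundaries of an ambient space or group as Poisson boundaries of a lattice [LS, BL]. For general lcsc groups, Derimay [De] does this under a Harnack-type condition on the walk, and for continuous compactly supported densities. See also [ALSW].
* Connell and Muchnik [CM] realize Patterson–Sullivan measures of convex cocompact groups on CAT($-1$) spaces. They leave open whether the walk can be symmetric.

General results relating amenable actions to boundaries exist for time-dependent and matrix-valued walks [CW, AEG]. To my knowledge, no characterization was known for time-homogeneous walks, even on countable groups.

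### New results

Call Borel sets $A_\pm\subset B_\pm$ *linked* if $\{g:\beta_-^{s(g)}(A_-)>0,\ \beta_+^{t(g)}(A_+)>0\}$ is not $\nu$-null. For a group, this just says that both sets are non-null.

**Definition.** The pair $(B_-,B_+)$ is *jointly SAT* if, for all linked $A_\pm$ and all $\varepsilon>0$, there is a non-null set of $g\in\mathcal G$ with
$$g\beta_+(A_+)>1-\varepsilon\quad\text{and}\quad g^{-1}\beta_-(A_-)>1-\varepsilon.\tag{1}$$
A single space $B$ is *SAT* if $(X,B)$ is jointly SAT.

For a group, $g\mapsto g\beta_\pm$ is norm continuous, so one element satisfying (1) suffices, and SAT has the meaning recalled above.

**Theorem A.** *For a pair $(B_-,B_+)$ of $\mathcal G$-spaces, the following are equivalent.*

*(a) There is a recurrent step law $\pi$ with $B_-\cong B_{\check\pi}$ and $B_+\cong B_\pi$.*

*(b) There is a normalized step law with this property.*

*(c) Both spaces are amenable and the pair is jointly SAT.*

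*The equivalence also holds if (a) and (b) only ask that $B_-,B_+$ be factors of $B_{\check\pi},B_\pi$, and amenability is omitted from (c).*

*In either version of (b), the harmonic measures on $B_\pm$ can be taken arbitrarily close to $\beta_\pm$ in total variation. If $(B_-,\beta_-)=(B_+,\beta_+)$, then $\pi$ can also be taken symmetric.*

**Theorem B.** *If $(B_-,B_+)$ is jointly SAT, then both projections $B_-*B_+\to B_\pm$ are relatively isometrically ergodic. In particular, $(B_{\check\pi},B_\pi)$ is a boundary pair for every recurrent step law $\pi$.*

The normalized case of the last sentence is the theorem of Sarti and Savini. In §5 we show that recurrence cannot be omitted, and that (c) is strictly stronger than being a boundary pair.

A probability on an lcsc group is *admissible* if it is spread out and its support generates a dense subsemigroup.

**Corollary C.** *A $\mathcal G$-space is the Poisson boundary of a normalized step law if and only if it is amenable and SAT. It is a factor of such a boundary if and only if it is SAT. For an lcsc group, the same statements hold for admissible measures.*

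*If $\mathcal G$ is amenable, every SAT space is $B_\pi$ for some normalized $\pi$ with $B_{\check\pi}$ trivial.*

**Corollary D.** *Let $\kappa$ be any admissible probability on an lcsc group $G$. Let $H<G$ be a closed subgroup such that $G/H$ has an invariant probability. There is a probability $\pi$ on $H$, equivalent to Haar measure, with $B_\pi\cong B_\kappa$ and $B_{\check\pi}\cong B_{\check\kappa}$ as $H$-spaces. If $\kappa$ is symmetric, $\pi$ can be taken symmetric.*

**Corollary E.** *Let $\Gamma$ be a non-elementary discrete group of isometries of a proper CAT($-1$) space $Z$, with finite critical exponent and of divergence type. Then $\partial Z$, with the Patterson–Sullivan measure class, is the Poisson boundary of a symmetric, fully supported probability on $\Gamma$.*

At the level of measure classes, Corollary E answers the question of Connell and Muchnik and removes convex cocompactness. Unlike [CM, De], we obtain no moment bounds, and we prescribe the harmonic measure only up to equivalence and an arbitrarily small error.

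## 2. Notation and standard facts

Identify $L^1(B)$ with the finite real signed measures $\zeta\ll\beta$, with the total variation norm. Put $\zeta^x=(d\zeta/d\beta)\,\beta^x$ and $g\zeta=g_*\zeta^{s(g)}$.

Let $\mathcal P(B)\subset L^1(B)$ be the closed convex set of probabilities that project to $\mu$. For $\eta\in\mathcal P(B)$ and a finite measure $\rho\ll\mu$, put $\rho\cdot\eta=\int\eta^x\,d\rho(x)$. For Borel $Q\subset B$, define $\beta_Q\in\mathcal P(B)$ by $\beta_Q^x=\beta^x(\,\cdot\mid Q)$ if $\beta^x(Q)>0$, and $\beta^x_Q=\beta^x$ otherwise.

For $\xi\in L^1(\mathcal G)$ and $\zeta\in L^1(B)$ we have the convolution
$$\xi*\zeta=\int g\zeta\,d\xi(g),\qquad \|\xi*\zeta\|\le\int\|\zeta^x\|\,d(s_*|\xi|)(x),\tag{2}$$
defined whenever the last integral is finite. This includes the case $B=\mathcal G$, $p=t$.

Let $\mathcal D$ be the set of probabilities $\sigma\ll\nu$ with $t_*\sigma=s_*\sigma=\mu$. It is a closed convex semigroup under convolution, and $(\sigma*\tau)^\vee=\check\tau*\check\sigma$. By (2), its elements act as contractions on $L^1(B)$ from the left and on $L^1(\mathcal G)$ from the right. We write $\sigma^+=\sigma$ and $\sigma^-=\check\sigma$.

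For a step law $\pi$, let $H^\infty(\pi)$ be the space of $f\in L^\infty(\mathcal G)$ with $f(g)=\int f(gh)\,d\pi^{s(g)}(h)$ a.e. For $\theta\in\mathcal P(B)$, define $\mathsf P_\theta\varphi(g)=g\theta(\varphi)$. We use the following known facts.

**(F1) Poisson formula** [K05, §5]. The map $\mathsf P_{\theta_\pi}$ is an isometric order isomorphism of $L^\infty(B_\pi)$ onto $H^\infty(\pi)$, and the same holds in almost every fibre. For the walk from a.e. $x$, the sequence $\mathsf P_{\theta_\pi}\varphi(g_1\cdots g_n)$ converges almost surely to the value of $\varphi$ at the boundary point of the path. That point has law $\theta_\pi^x$.

**(F2)** [K05, Theorem 5.2]. The space $B_\pi$ is amenable.

**(F3) Reiter's condition** [AR, Proposition 3.2.14]. A $\mathcal G$-space $B$ is amenable if and only if there are Borel families of probabilities $\ell_n^b\ll\lambda^{p(b)}$, $b\in B$, such that for every $\xi\in L^1(\mathcal G)$,
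$$\iint\|g\ell_n^b-\ell_n^{gb}\|\,d\beta^{s(g)}(b)\,d|\xi|(g)\longrightarrow0 .$$

Inverting $g$ shows that joint SAT is symmetric in the two spaces. Taking $A_-$ to be a union of fibres shows that each member of a jointly SAT pair is SAT.

**Lemma 1.** *If $(B_-,B_+)$ is jointly SAT, then the defining property holds with $\beta_\pm$ replaced in (1) by any $\theta_\pm\in\mathcal P(B_\pm)$. Hence joint SAT depends only on the measure classes, and it passes to factors.*

*Proof.* Let $A_\pm$ be linked and $0<\varepsilon<1$. The sets
$$X_k=\{x:\ \theta_\pm^x(\{d\theta_\pm/d\beta_\pm>k\})<\varepsilon/2\text{ for both signs}\}$$
increase to a conull set. So $A'_\pm=A_\pm\cap p^{-1}X_k$ are linked for some $k\geq1$.

If $g$ satisfies (1) for $A_\pm'$ and $\varepsilon/2k$, then both $t(g)$ and $s(g)$ lie in $X_k$. Therefore
$$g^{\pm1}\theta_\pm(A_\pm^c)<k\cdot g^{\pm1}\beta_\pm(A_\pm^c)+\varepsilon/2<\varepsilon.$$
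For factors, use the image measures and pull back the sets $A_\pm$. ∎

## 3. Poisson pairs are jointly SAT

The next argument combines martingale convergence with recurrence, as in [BF14, Lemma 2.8]. It uses the bilateral path space of [K03].

**Proposition 2.** *If $\pi$ is a recurrent step law, then $(B_{\check\pi},B_\pi)$ is jointly SAT.*

*Proof.* Write $\theta_-=\theta_{\check\pi}$ and $\theta_+=\theta_\pi$. Let $\Omega$ be the space of sequences $(g_n)_{n\in\mathbb Z}$ with $s(g_n)=t(g_{n+1})$.

Define a $\sigma$-finite measure $\mathbb P$ on $\Omega$ as follows. The coordinate $g_0$ has distribution $\pi$. Given $g_0$, the sequences $(g_1,g_2,\dots)$ and $(g_{-1}^{-1},g_{-2}^{-1},\dots)$ are independent. They are the increments of the $\pi$-walk from $s(g_0)$ and of the $\check\pi$-walk from $t(g_0)$. Since $t_*\pi=s_*\pi$, the shift $T(g_n)=(g_{n+1})$ preserves $\mathbb P$.

If $m(U)<\infty$, recurrence says that the first return map to the finite-measure set $\{s(g_0)\in U\}$ is defined almost everywhere. This map preserves measure, so Poincaré's theorem applies to it. Such sets exhaust $\Omega$, so $T$ is conservative.

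Let $A_\pm$ be linked and $\varepsilon>0$. Put
$$\Omega_+^N=\{(g_1\cdots g_n)\theta_+(A_+)>1-\varepsilon\ \text{ for all }n\ge N\},$$
$$\Omega_-^N=\{(g_{1-n}\cdots g_0)^{-1}\theta_-(A_-)>1-\varepsilon\ \text{ for all }n\ge N\}.$$
The event $T\Omega_-^N$ depends only on $g_{-1},g_{-2},\dots$. By (F1) and conditional independence,
$$\lim_N\mathbb P(\Omega_+^N\cap T\Omega_-^N)\ \ge\int\theta_+^{s(g)}(A_+)\,\theta_-^{t(g)}(A_-)\,d\pi(g).$$
The integral is positive because the sets are linked and $\pi\sim\check\nu$.

Fix $N$ such that $W=\Omega_+^N\cap T\Omega_-^N$ is non-null. By conservativity, $W\cap T^{-n-1}W$ is non-null for some $n\ge N$. A point $\omega$ of this set satisfies $\omega\in\Omega_+^N$ and $T^n\omega\in\Omega_-^N$. Hence $g=g_1\cdots g_n$ satisfies both inequalities in (1). The distribution of $g$ is absolutely continuous with respect to $\nu$, so such $g$ form a non-null set. ∎

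**Remark 3.** The same proof applies to an admissible measure $\kappa$ on an lcsc group, with $\mathbb P=\kappa^{\mathbb Z}$. The harmonic measures are quasi-invariant, and the last sentence of the proof is not needed, since one element $g$ suffices. These boundaries are amenable by [Z78].

## 4. Measures with prescribed marginals

Call two finite positive measures $\rho_\pm\ll\mu$ *compatible* if they agree on all $\mathcal G$-invariant Borel subsets of $X$. The two marginals of a finite positive measure $\gamma\ll\nu$ are compatible. The converse is a version of shift-coupling (compare [Th]).

**Lemma 4.** *If $\rho_\pm$ are compatible, there is a positive $\gamma\ll\nu$ with $t_*\gamma=\rho_+$ and $s_*\gamma=\rho_-$. Moreover, $\mathcal D$ contains a symmetric measure equivalent to $\nu$.*

*Proof.* Fix a finite symmetric measure $\nu_0\sim\nu$, and write $t_*\nu_0=s_*\nu_0=w\mu$, where $w>0$.

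By Zorn's lemma and monotone convergence, there is a maximal positive $\gamma\ll\nu$ with $t_*\gamma\le\rho_+$ and $s_*\gamma\le\rho_-$. The remainders $u\mu=\rho_+-t_*\gamma$ and $v\mu=\rho_--s_*\gamma$ are compatible. The measure
$$\min\{(u/w)\circ t,\ (v/w)\circ s\}\,\nu_0$$
has marginals at most $u\mu$ and $v\mu$, so it vanishes by maximality.

Put $V=\{v>0\}$ and $I=\{x:\lambda^x(s^{-1}V)>0\}$. The set $I$ is invariant, and we have just shown that $u=0$ a.e. on $I$. Also $s^{-1}(V\setminus I)\subset s^{-1}V\cap t^{-1}(X\setminus I)$ is $\nu$-null, so $V\setminus I$ is $\mu$-null. Therefore $\int v\,d\mu=\int_Iv\,d\mu=\int_Iu\,d\mu=0$. Compatibility then gives $\int u\,d\mu=0$.

For the last claim, take $\nu_1=(1+w\circ t)^{-1}(1+w\circ s)^{-1}\nu_0$. It is symmetric, equivalent to $\nu$, and satisfies $t_*\nu_1\le\mu$. Add a measure with both marginals $\mu-t_*\nu_1$, and symmetrize. ∎

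The next lemma is a two-sided version, with exact marginals, of Jaworski's description of SAT by convex hulls [J94].

**Lemma 5.** *Let $(B_-,B_+)$ be jointly SAT. Let $\theta_\pm,\eta_\pm\in\mathcal P(B_\pm)$, let $\rho_\pm$ be compatible, and let $\varepsilon>0$. There is a positive $\tau\ll\nu$ with*
$$t_*\tau=\rho_+,\qquad s_*\tau=\rho_-,\qquad\|\tau^\pm*\theta_\pm-\rho_\pm\cdot\eta_\pm\|<\varepsilon .$$

*Proof.* By scaling, assume that $\rho_\pm$ are probabilities. Put $\zeta_\pm=\rho_\pm\cdot\eta_\pm$.

*Approximation.* We claim that $(\zeta_-,\zeta_+)$ lies in the closure of the convex set
$$\{(\check\tau*\theta_-,\tau*\theta_+):\tau\ll\nu\text{ a probability}\}.$$
If not, Hahn–Banach gives $\varphi_\pm\in L^\infty(B_\pm)$ and $c\in\mathbb R$ with
$$g^{-1}\theta_-(\varphi_-)+g\theta_+(\varphi_+)\le c<\zeta_-(\varphi_-)+\zeta_+(\varphi_+)\quad\text{for a.e. }g.\tag{3}$$

Choose $g$ with the law $\gamma$ of Lemma 4. Then choose $b_-$ and $b_+$ independently with laws $\eta_-^{s(g)}$ and $\eta_+^{t(g)}$. The points $b_\pm$ have laws $\zeta_\pm$, so $\varphi_-(b_-)+\varphi_+(b_+)>c$ with positive probability. Hence there are rationals $c_\pm$ with $c_-+c_+>c$ such that, with positive probability, both $b_\pm\in A_\pm:=\{\varphi_\pm>c_\pm\}$. These two sets are therefore linked. Lemma 1, with a small enough error, contradicts the first inequality of (3).

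*Correction of the marginals.* Take a probability $\tau_0\ll\nu$ with $\sum_\pm\|\tau_0^\pm*\theta_\pm-\zeta_\pm\|<\varepsilon/3$. Projecting to $X$ gives
$$\|t_*\tau_0-\rho_+\|+\|s_*\tau_0-\rho_-\|<\varepsilon/3.$$
Put
$$u=\frac{d(t_*\tau_0\wedge\rho_+)}{d(t_*\tau_0)},\qquad v=\frac{d(s_*\tau_0\wedge\rho_-)}{d(s_*\tau_0)},\qquad\tau_1=(u\circ t)(v\circ s)\,\tau_0.$$
Then $t_*\tau_1\le\rho_+$ and $s_*\tau_1\le\rho_-$. Since $1-ab\le(1-a)+(1-b)$ on $[0,1]^2$, we also have $\|\tau_0-\tau_1\|<\varepsilon/3$.

The remainders $\rho_+-t_*\tau_1$ and $\rho_--s_*\tau_1$ are compatible. By Lemma 4 they are the marginals of some $\tau_2$, of mass less than $\varepsilon/3$. The measure $\tau=\tau_1+\tau_2$ has the required marginals and $\|\tau-\tau_0\|<2\varepsilon/3$. Now apply (2). ∎

## 5. Proof of Theorem B

Let $q:Y\to Y_0$ be an equivariant map of standard Borel spaces with $\mathcal G$-actions, and let $d$ be an invariant Borel family of separable metrics on its fibres. Let $f:B_-*B_+\to Y$ and $f_0:B_-\to Y_0$ be equivariant, with $q(f(a,b))=f_0(a)$ a.e. Relative isometric ergodicity of the projection to $B_-$ means that, in every such situation, $f(a,b)$ is a.e. a function of $a$ alone. That function is then the required equivariant lift of $f_0$. By symmetry, it suffices to treat this projection.

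Replace $d$ by $\min(d,1)$, and set $d=1$ between different fibres. Put
$$D(a,b,b')=d(f(a,b),f(a,b')),\qquad V(a)=\iint D(a,b,b')\,d\beta_+^{p(a)}(b)\,d\beta_+^{p(a)}(b').$$
We must show that $V=0$ a.e. Suppose that $A=\{V>\delta\}$ is non-null for some $\delta>0$, and fix $\varepsilon>0$.

By separability, for a.e. $a$ the set $\{(b,b'):D(a,b,b')<\varepsilon\}$ has positive measure. Write $\beta_+^x$ as the image of Lebesgue measure on $[0,1]$ under $u\mapsto c(x,u)$, with $c$ jointly Borel. By Fubini's theorem, there is $u$ such that
$$E=\{(a,b):a\in A,\ D(a,b,c(p(a),u))<\varepsilon\}$$
is non-null. If $(a,b)$ and $(a,b')$ lie in $E$, then $D(a,b,b')<2\varepsilon$.

Finite disjoint unions of rectangles are dense in the measure algebra of $A*B_+$. So there is a non-null rectangle $C_-*C_+$, with $C_-\subset A$, in which $E$ has relative measure greater than $1-\varepsilon$. The normalized measure on this rectangle is $\int\eta_-^x\otimes\eta_+^x\,d\rho(x)$, where $\eta_\pm=(\beta_\pm)_{C_\pm}$ and $\rho\ll\mu$ is a probability.

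By Lemma 5, there is $\tau\ll\nu$ with both marginals $\rho$ and
$$\|\tau*\beta_+-\rho\cdot\eta_+\|<\varepsilon,\qquad\|\check\tau*\eta_--\rho\cdot\eta_-\|<\varepsilon.$$
Choose $g$ with law $\tau$. Given $g$, choose $a,b,b'$ independently with laws $\eta_-^{t(g)}$, $g\beta_+$ and $g\beta_+$.

By the first inequality, the laws of $(a,b)$ and $(a,b')$ are within $\varepsilon$ of the normalized measure on the rectangle. Both points therefore lie in $E$ with probability at least $1-4\varepsilon$. Hence $\mathbb E\,D(a,b,b')\le6\varepsilon$.

By the second inequality, $g^{-1}a\in A$ with probability at least $1-\varepsilon$. Invariance of $D$ gives
$$\mathbb E\,D(a,b,b')=\mathbb E\,V(g^{-1}a)\ge(1-\varepsilon)\delta .$$
For small $\varepsilon$ this is a contradiction. The last assertion of Theorem B follows from Proposition 2 and (F2). ∎

**Recurrence cannot be omitted.** Let $\kappa$ be a symmetric, fully supported probability on a non-amenable countable group $\Gamma$. Its Poisson boundary $B$ contains a set $A$ that is neither null nor conull. On $\mathcal G=\Gamma\ltimes\Gamma$, the product of $\kappa$ with counting measure is a symmetric step law with boundary $B\times\Gamma$. The function $(a,b,x)\mapsto1_A(x^{-1}b)$ on the fibre square is invariant and is not a function of $(a,x)$. So relative isometric ergodicity fails.

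**Not every boundary pair satisfies (c).** Let $B$ be a non-trivial Bernoulli shift of $\mathbb Z$. It is amenable. The function $D$ above is constant by ergodicity of $B^3$, and the constant is zero by separability. So $(B,B)$ is a boundary pair. It is not jointly SAT, because $\beta$ is invariant and non-atomic.

## 6. Building blocks for the walk

For Borel $A\subset B$ and a positive measure $\zeta$ on $B$, put $M_A(\zeta)=\min\{\zeta(A),\zeta(A^c)\}$. This function is concave, positively homogeneous and $1$-Lipschitz.

A *test* for $B$ is a function on $\mathcal D\times\mathcal P(B)$ of the following form.

* If $B$ is amenable: $\Delta_\xi(\sigma,\theta)=\|\xi*\sigma\|-\|\xi*\beta\|$, where $\xi\in L^1(\mathcal G)$. This does not depend on $\theta$.
* If $B$ is not amenable: $\Delta_{\xi,A}(\sigma,\theta)=\int M_A(g\theta)\,d(\xi*\sigma)(g)$, where $\xi\in\mathcal D$ and $A\subset B$ is Borel.

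Tests of the first kind will make $B$ the whole Poisson boundary. Tests of the second kind will make it a factor.

Every test is convex in $\sigma$, is $1$-Lipschitz in $\theta$, and satisfies
$$\Delta(\sigma*\tau,\theta)\le\Delta(\sigma,\tau*\theta)\qquad(\sigma,\tau\in\mathcal D).\tag{4}$$
For the first kind, (4) holds because right convolution is a contraction. For the second kind it is Jensen's inequality.

**Lemma 6.** *Let $B$ be SAT. Given finitely many tests and $\varepsilon>0$, there is $\sigma\in\mathcal D$ with $\|\sigma*\beta-\beta\|<\varepsilon$ and $\Delta(\sigma,\beta)<\varepsilon$ for each of these tests.*

*Proof.* Let $\mathcal Q$ run through an increasing sequence of finite Borel partitions that generates the Borel sets of $B$. Write $\mathcal Q(c)$ for the cell containing $c$.

**Case 1: $B$ is amenable.** By (F3), choose probabilities $\ell^b\ll\lambda^{p(b)}$ such that each of the given $\xi$ satisfies
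$$e(\xi):=\iint\|g\ell^b-\ell^{gb}\|\,d\beta^{s(g)}(b)\,d|\xi|(g)<\varepsilon.$$
For $Q\in\mathcal Q$ define
$$d\ell_Q^b(h)=1_Q(h^{-1}b)\,d\ell^b(h),\qquad\alpha_Q=\int\ell_Q^b\,d\beta(b),\qquad\alpha=\sum_Q\alpha_Q.$$

Since $(gh)^{-1}gb=h^{-1}b$, this splitting does not increase the error of equivariance:
$$\sum_Q\|g\ell_Q^b-\ell_Q^{gb}\|=\|g\ell^b-\ell^{gb}\|.$$
We have $\xi*\alpha_Q=\iint g\ell_Q^b\,d\beta^{s(g)}(b)\,d\xi(g)$. Replacing $g\ell_Q^b$ by $\ell_Q^{gb}$ turns this into $\int\ell_Q^b\,d(\xi*\beta)(b)$. Since $\sum_Q\|\ell_Q^b\|=1$, it follows that for every partition $\mathcal Q$,
$$\sum_Q\|\xi*\alpha_Q\|\le\|\xi*\beta\|+e(\xi).\tag{5}$$

Next we choose the partition. Pick $b$ with law $\beta$, then $h$ with law $\ell^b$, and put $c=h^{-1}b$. By quasi-invariance, the law of $(h,c)$ has a density $F$ with respect to $d\beta^{s(h)}(c)\,d\alpha(h)$. The measure $\sum_Qd\beta_Q^{s(h)}(c)\,d\alpha_Q(h)$ has density $\mathbb E[F\mid h,\mathcal Q(c)]$, which tends to $F$ in $L^1$ by martingale convergence. Push both measures forward by $(h,c)\mapsto hc$. We can then fix $\mathcal Q$ with
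$$\Big\|\sum_Q\alpha_Q*\beta_Q-\beta\Big\|<\varepsilon/2.\tag{6}$$

Put $\rho_Q=s_*\alpha_Q$. Lemma 5, applied to the pair $(X,B)$, gives $\tau_Q$ with
$$t_*\tau_Q=\rho_Q,\qquad s_*\tau_Q=t_*\alpha_Q,\qquad\|\tau_Q*\beta-\rho_Q\cdot\beta_Q\|<\frac{\varepsilon}{2|\mathcal Q|}.$$
Disintegrate $\tau_Q=\rho_Q\cdot\kappa_Q$ with $\kappa_Q\in\mathcal P(\mathcal G)$, and set
$$\sigma=\sum_Q\alpha_Q*\kappa_Q.$$

Both marginals of $\alpha_Q*\kappa_Q$ equal $t_*\alpha_Q$, and these measures sum to $\mu$. Thus $\sigma\in\mathcal D$. Right convolution by $\kappa_Q$ is a contraction, so (5) gives $\Delta_\xi(\sigma,\beta)<\varepsilon$. Finally, by (2),
$$\|\alpha_Q*(\kappa_Q*\beta-\beta_Q)\|\le\int\|(\kappa_Q*\beta)^x-\beta_Q^x\|\,d\rho_Q(x)=\|\tau_Q*\beta-\rho_Q\cdot\beta_Q\|.$$
Summing over $Q$ and using (6) gives $\|\sigma*\beta-\beta\|<\varepsilon$.

**Case 2: $B$ is not amenable.** For a given test $\Delta_{\xi,A}$, consider the probability $d\beta^{s(g)}(c)\,d\xi(g)$ and put $\psi=\mathbb E[1_A(gc)\mid g,\mathcal Q(c)]$. Writing $\beta|_Q$ for the restriction of $\beta$ to $Q$, we have
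$$\sum_Q\int M_A\big(g(\beta|_Q)\big)\,d\xi(g)=\mathbb E\min\{\psi,1-\psi\}.$$
By martingale convergence, we can fix $\mathcal Q$ so that this is less than $\varepsilon/2$ for all the given tests.

Lemma 5 gives $\tau_Q$ with both marginals $p_*(\beta|_Q)$ and $\|\tau_Q*\beta-\beta|_Q\|<\varepsilon/(2|\mathcal Q|)$. Then $\sigma=\sum_Q\tau_Q$ lies in $\mathcal D$, and $\|\sigma*\beta-\beta\|<\varepsilon$. By the properties of $M_A$, and since $s_*\xi=\mu$,
$$\Delta_{\xi,A}(\sigma,\beta)\le\sum_Q\int M_A\big(g(\tau_Q*\beta)\big)\,d\xi(g)<\varepsilon.\qquad∎$$

Joint SAT lets us combine a forward block and a backward block.

**Lemma 7.** *Let $(B_-,B_+)$ be jointly SAT, let $\theta_\pm\in\mathcal P(B_\pm)$, and let $\varepsilon>0$. Let $\mathcal T_\pm$ be finite sets of tests for $B_\pm$. There is $\sigma\in\mathcal D$ such that, for both signs,*
$$\|\sigma^\pm*\theta_\pm-\beta_\pm\|<\varepsilon,\qquad\Delta(\sigma^\pm,\theta_\pm)<\varepsilon\quad(\Delta\in\mathcal T_\pm).$$
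*If the data for the two signs coincide, $\sigma$ can be taken symmetric.*

*Proof.* Let $\omega_\pm\in\mathcal D$ be given by Lemma 6 for $B_\pm$, $\mathcal T_\pm$ and $\varepsilon/2$. By Lemma 5, there is $\tau\in\mathcal D$ such that
$$\theta'_\pm:=\tau^\pm*(\check\omega_\mp*\theta_\pm)\quad\text{satisfies}\quad\|\theta_\pm'-\beta_\pm\|<\varepsilon/2.$$
Put $\sigma=\omega_+*\tau*\check\omega_-$, so that $\sigma^\pm=\omega_\pm*\tau^\pm*\check\omega_\mp$. Then $\sigma^\pm*\theta_\pm=\omega_\pm*\theta_\pm'$ is within $\varepsilon$ of $\beta_\pm$. By (4),
$$\Delta(\sigma^\pm,\theta_\pm)\le\Delta(\omega_\pm,\theta'_\pm)\le\Delta(\omega_\pm,\beta_\pm)+\varepsilon/2<\varepsilon.$$
If the data coincide, $(\sigma+\check\sigma)/2$ also works, by convexity. ∎

## 7. Construction of the walk

We first record how to recognize a boundary from its Poisson transform.

**Lemma 8.** *Let $\pi$ be a normalized step law. Let $\theta\in\mathcal P(B)$ satisfy $\theta\sim\beta$ and $\pi*\theta=\theta$. Assume one of the following.*

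*(i) $\mathsf P_\theta$ is an isometry of $L^\infty(B)$ onto $H^\infty(\pi)$.*

*(ii) For each $A$ in an algebra generating the Borel sets of $B$, the only $f\in H^\infty(\pi)$ with $0\le f(g)\le M_A(g\theta)$ a.e. is $f=0$.*

*Then there is a factor map $\Phi:B_\pi\to B$ with $\Phi_*\theta_\pi=\theta$. In case (i) it is an isomorphism.*

*Proof.* By stationarity, $\mathsf P_\theta$ takes values in $H^\infty(\pi)$. So $J=\mathsf P_{\theta_\pi}^{-1}\mathsf P_\theta$ is a positive unital map $L^\infty(B)\to L^\infty(B_\pi)$. It fixes $L^\infty(X)$. Integrating Poisson transforms against $\pi$ gives $\theta_\pi(J\varphi)=\theta(\varphi)$, so $J$ is also an $L^1$-contraction.

In case (i), $J$ is a unital surjective isometry. It preserves the extreme points $2\cdot1_A-1$ of the unit ball, so it maps the indicator functions onto the indicator functions.

In case (ii), apply the hypothesis to $f=\mathsf P_{\theta_\pi}\min\{J1_A,1-J1_A\}$. This shows that $J1_A$ is an indicator for $A$ in the algebra. By $L^1$-approximation, the same holds for every Borel set $A$.

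In both cases, $J$ defines a measure-preserving homomorphism of measure algebras. It is therefore induced by a fibre-preserving map $\Phi:B_\pi\to B$, which is invertible in case (i). By construction, $\Phi_*(g\theta_\pi)=g\theta$ for a.e. $g$. Hence, for a.e. $g$ and $\lambda^{s(g)}$-a.e. $h$,
$$(\Phi\circ g)_*(h\theta_\pi)=gh\theta=(g\circ\Phi)_*(h\theta_\pi).$$
The Poisson transform in the fibre over $s(g)$ is injective. So $\varphi\circ\Phi\circ g=\varphi\circ g\circ\Phi$ a.e. for every bounded Borel $\varphi$, and $\Phi$ is equivariant. ∎

**Theorem 9.** *Let $(B_-,B_+)$ be jointly SAT and let $\varepsilon>0$. There are a normalized step law $\pi$ and factor maps $\Phi_\pm:B_{\pi^\pm}\to B_\pm$ with*
$$\|(\Phi_\pm)_*\theta_{\pi^\pm}-\beta_\pm\|<\varepsilon.$$
*For each sign, $\Phi_\pm$ is an isomorphism if $B_\pm$ is amenable. If $(B_-,\beta_-)=(B_+,\beta_+)$, then $\pi$ can be taken symmetric.*

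The walk is a mixture with rapidly decreasing weights, as in [KV, Ros]. We examine it at its first step of high level, in the spirit of the record times of [FHTV, Al]. The additional difficulty here is that the stationary measures are not known in advance. We construct them together with the walk.

*Proof.* **Step 1: induction.** Choose $1=r_0>r_1>r_2>\dots>0$ with $r_{n+1}/r_n\to0$ and $1-r_1<\varepsilon/4$. Put
$$a_n=r_{n-1}-r_n,\qquad\varepsilon_n=\varepsilon\,2^{-n-1}r_{n+1}.$$
Fix a dense sequence $(\xi_j)$ in $L^1(\mathcal G)$, and countable generating algebras $(A_{j,\pm})_j$ on $B_\pm$. By Lemma 4, take a symmetric $\sigma_1\in\mathcal D$ equivalent to $\nu$.

Suppose that $\sigma_1,\dots,\sigma_n\in\mathcal D$ have been chosen. Put
$$\pi_n=\sum_{i\le n}a_i\sigma_i,\qquad R_n=r_n\sum_{k\ge0}\pi_n^{*k},\qquad\theta_{n,\pm}=R_n^\pm*\beta_\pm\in\mathcal P(B_\pm).$$
Here $\pi_n^{*0}$ is the convolution identity, namely $\mu$ on the units. Since $\pi_n$ has mass $1-r_n$, the measure $R_n$ is a convex combination of this identity and an element of $\mathcal D$.

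Choose $\sigma_{n+1}$ by Lemma 7, applied to $\theta_{n,\pm}$, $\varepsilon_n$, and the following tests for $j\le n$:

* if $B_\pm$ is amenable, the tests $\Delta_\xi$ with $\xi=\xi_j*R_n^\pm$;
* otherwise, the tests $\Delta_{\xi,A}$ with $\xi=\sigma_1*R_n^\pm$ and $A=A_{j,\pm}$.

Set $\pi=\sum_na_n\sigma_n$. This is a normalized step law. If the two spaces coincide, use the same algebra for both. Then, inductively, the data for the two signs coincide and every $\sigma_n$ can be taken symmetric.

The rest of the argument is the same for both signs. We treat the sign $+$ and omit it from the notation.

**Step 2: the stationary measure.** By definition,
$$\theta_n-\pi_n*\theta_n=r_n\beta.\tag{7}$$
Consequently
$$\theta_n-\pi_{n+1}*\theta_n=r_{n+1}\beta+a_{n+1}(\beta-\sigma_{n+1}*\theta_n).$$
Convolving on the left with $r_{n+1}^{-1}R_{n+1}=\sum_k\pi_{n+1}^{*k}$ gives
$$\theta_n-\theta_{n+1}=\frac{a_{n+1}}{r_{n+1}}\,R_{n+1}*(\beta-\sigma_{n+1}*\theta_n).$$
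Hence $\|\theta_n-\theta_{n+1}\|\le\varepsilon2^{-n-1}$. Also $\|\theta_1-\beta\|\le2a_1<\varepsilon/2$ by (7). So $\theta_n$ converges to some $\theta\in\mathcal P(B)$ with $\|\theta-\beta\|<\varepsilon$. Passing to the limit in (7) gives $\pi*\theta=\theta$.

By Lemma 1, $\operatorname{ess\,sup}_g g\theta(A)=1$ whenever $\beta(A)>0$. Therefore $\theta(A)=\int g\theta(A)\,d\pi(g)>0$ for such $A$, and $\theta\sim\beta$. The same fact, applied to the sets $\{\varphi>c\}$ and $\{-\varphi>c\}$, shows that $\mathsf P_\theta$ is an isometry.

**Step 3: stopping.** Write $\pi=\pi_n+r_n\upsilon_n$, where $\upsilon_n=r_n^{-1}\sum_{i>n}a_i\sigma_i\in\mathcal D$. For $f\in H^\infty(\pi)$ and $\xi\in L^1(\mathcal G)$,
$$\xi(f)=(\xi*\pi_n)(f)+r_n(\xi*\upsilon_n)(f).$$
Iterating on the first term gives $\xi(f)=(\xi*R_n*\upsilon_n)(f)$. Since
$$\upsilon_n=\Big(1-\frac{r_{n+1}}{r_n}\Big)\sigma_{n+1}+\frac{r_{n+1}}{r_n}\,\upsilon_{n+1}$$
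and $r_{n+1}/r_n\to0$, we obtain
$$\xi(f)=\lim_n\,(\xi*R_n*\sigma_{n+1})(f).\tag{8}$$

**Step 4: the amenable case.** For $n\ge j$, the choice of $\sigma_{n+1}$ gives
$$\|\xi_j*R_n*\sigma_{n+1}\|\le\|\xi_j*R_n*\beta\|+\varepsilon_n=\|\xi_j*\theta_n\|+\varepsilon_n.$$
The functions $x\mapsto\|\theta_n^x-\theta^x\|$ are bounded by $2$ and tend to zero in measure. So $\xi_j*\theta_n\to\xi_j*\theta$ by (2). From (8) and the density of $(\xi_j)$ we get
$$|\xi(f)|\le\|f\|_\infty\,\|\xi*\theta\|\qquad\text{for all }\xi\in L^1(\mathcal G),\ f\in H^\infty(\pi).$$

Thus $\xi*\theta\mapsto\xi(f)$ is a well-defined bounded functional on a subspace of $L^1(B)$. By Hahn–Banach, it is given by some $\varphi\in L^\infty(B)$. Then $\xi(f)=(\xi*\theta)(\varphi)=\xi(\mathsf P_\theta\varphi)$ for all $\xi$, so $f=\mathsf P_\theta\varphi$. Hence $\mathsf P_\theta$ is onto, and Lemma 8(i) applies.

**Step 5: the non-amenable case.** Suppose that $f\in H^\infty(\pi)$ satisfies $0\le f(g)\le M_{A_j}(g\theta)$ a.e. For $n\ge j$,
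$$(\sigma_1*R_n*\sigma_{n+1})(f)\le\Delta_{\sigma_1*R_n,\,A_j}(\sigma_{n+1},\theta)\le\varepsilon_n+\|\theta-\theta_n\|.$$
By (8), $\sigma_1(f)=0$. Since $\sigma_1\sim\nu$, we get $f=0$, and Lemma 8(ii) applies. ∎

**Proof of Theorem A.** In both versions, (b) implies (a) because normalized step laws are recurrent. Proposition 2, Lemma 1 and (F2) show that (a) implies (c). Theorem 9 shows that (c) implies (b), and gives the additional assertions. ∎

## 8. Applications

### Proof of Corollary C

Necessity follows from Theorem A, or from Remark 3 and Lemma 1 for admissible measures. For sufficiency, apply Theorem 9 to the pair $(X,B)$. If $\mathcal G$ is amenable, then $X$ and every other $\mathcal G$-space are amenable by (F3), so both maps $\Phi_\pm$ are isomorphisms. ∎

### Proof of Corollary D

Put $(B_-,B_+)=(B_{\check\kappa},B_\kappa)$. By Remark 3 and Theorem A, this is also the Poisson pair of a probability $\kappa'$ equivalent to Haar measure on $G$.

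Let $m$ be the invariant probability on $G/H$. Then $\kappa'\otimes m$ is a normalized step law on $G\ltimes G/H$, with reflection $\check\kappa'\otimes m$. The fibre walks are copies of the corresponding walks on $G$. By Proposition 2 and Lemma 1, the spaces $(B_\pm\times G/H,\ \beta_\pm\otimes m)$ form a jointly SAT pair.

Let $A_\pm\subset B_\pm$ be non-null and let $0<\varepsilon<1$. Choose a compact identity neighbourhood $U\subset G$ with $\|u\beta_\pm-\beta_\pm\|<\varepsilon$ for $u\in U$. Choose a Borel set $S\subset U$ that maps bijectively onto $UH/H$. The sets
$$\{(ub,uH):u\in S,\ b\in A_\pm\}$$
are linked, because $UH/H$ has non-empty interior. So there are $g\in G$ and $u,v\in S$ with
$$gvH=uH,\qquad g\beta_+(uA_+)>1-\varepsilon,\qquad g^{-1}\beta_-(vA_-)>1-\varepsilon.$$
The element $h=u^{-1}gv$ lies in $H$ and satisfies $h^{\pm1}\beta_\pm(A_\pm)>1-2\varepsilon$.

Thus $(B_-,B_+)$ is jointly SAT for $H$. Amenability of an action passes to closed subgroups [Z84, Theorem 4.3.5]. Now apply Theorem A to $H$. ∎

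### Proof of Corollary E

Fix $o\in Z$ and write $|\gamma|=d(o,\gamma o)$. Let $\delta$ be the critical exponent and $\beta$ the Patterson–Sullivan probability at $o$. Let $(b_t)_{t\ge0}$ be the ray from $o$ to $b\in\partial Z$. The *shadow* $S_R(\gamma)$ is the set of $b$ whose ray meets the closed ball of radius $R$ about $\gamma o$.

We use the following facts from [Rob, Chapter 1].

* The measure $\beta$ has no atoms, and $d(\gamma\beta)/d\beta\le e^{\delta|\gamma|}$.
* For every large $R$, $\beta(S_R(\gamma))$ is comparable to $e^{-\delta|\gamma|}$, with constants independent of $\gamma$.
* The geodesic flow $\phi_t$ modulo $\Gamma$ is conservative and ergodic for the Bowen–Margulis–Sullivan measure. In Hopf coordinates this measure is equivalent to $\beta\otimes\beta\otimes dt$.

**A density statement.** We claim that, for every Borel set $A$, every $\varepsilon>0$, every large $R$ and a.e. $b\in A$,
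$$\gamma\beta(A)>1-\varepsilon\quad\text{for all but finitely many $\gamma$ with }b\in S_R(\gamma).\tag{9}$$

Suppose that $S_R(\gamma)$ meets $S_R(\gamma')$ and $|\gamma'|\ge|\gamma|$. Rays to points of $S_R(\gamma')$ are $4R$-close at time $|\gamma'|$, hence also at time $|\gamma|$ by convexity. So $S_R(\gamma')\subset S_{6R}(\gamma)$. Moreover $\beta(S_{6R}(\gamma))\le C_R\,\beta(S_R(\gamma))$.

Vitali's selection, in order of increasing $|\gamma|$, now gives the weak $(1,1)$ maximal inequality for shadows. Shadows shrink as $|\gamma|\to\infty$, so the usual approximation by continuous functions gives the density theorem. That is, for a.e. $b\in A$,
$$e^{\delta|\gamma|}\beta(S_R(\gamma)\setminus A)\to0\quad\text{as }|\gamma|\to\infty\text{ with }b\in S_R(\gamma).$$

The set $\gamma^{-1}(S_R(\gamma)^c)$ consists of endpoints of rays from $\gamma^{-1}o$ that avoid the $R$-ball about $o$. Its visual diameter from $o$ is $O(e^{-R})$. Since $\beta$ has no atoms, its measure is less than $\varepsilon/2$ for large $R$, uniformly in $\gamma$. Thus
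$$\gamma\beta(A^c)\le\varepsilon/2+e^{\delta|\gamma|}\beta(S_R(\gamma)\setminus A),$$
which proves (9).

**Joint SAT.** Let $A_\pm$ be non-null. Choose $r$ so that the geodesics $v$ with $d(v(0),o)\le r$ and $v(\pm\infty)\in A_\pm$ form a non-null set. Take $R\ge2r$ large enough for (9). There are then $N$ and a non-null subset $W$ of these geodesics with the following property: if $v\in W$, $|\gamma|\ge N$ and $v(\pm\infty)\in S_R(\gamma)$, then $\gamma\beta(A_\pm)>1-\varepsilon$.

By conservativity, there are $v\in W$, $t>N+2r$ and $\gamma\in\Gamma$ with $w=\gamma^{-1}\phi_tv\in W$. Then
$$|\gamma|\ge N,\qquad d(v(t),\gamma o)\le r,\qquad d(w(-t),\gamma^{-1}o)\le r.$$
Hence $v(+\infty)\in S_R(\gamma)$ and $w(-\infty)\in S_R(\gamma^{-1})$. So $\gamma$ satisfies (1).

**Amenability.** For a large constant $L$, define $\Psi:Z\to\ell^1(\Gamma)$ by
$$\Psi(z)(\gamma)=\max\{0,\,L-d(z,\gamma o)\}.$$
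This map is equivariant. It is bounded and Lipschitz, since each $\Psi(z)$ has at most $\#\{\gamma:|\gamma|\le2L\}$ non-zero entries.

Put $\Lambda_T^b=\int_0^T\Psi(b_t)\,dt$. Asymptotic rays in a CAT($-1$) space approach each other exponentially after a time shift. Hence $\sup_T\|g\Lambda_T^b-\Lambda_T^{gb}\|<\infty$ for all $g\in\Gamma$ and $b\in\partial Z$.

By conservativity and ergodicity, almost every geodesic spends infinite forward time in a fixed bounded neighbourhood of $\Gamma o$. So, for large $L$, we have $\|\Lambda_T^b\|\to\infty$ for a.e. $b$. The normalizations of $\Lambda_T^b+\delta_e$ therefore satisfy (F3).

The pair $(\partial Z,\partial Z)$ thus satisfies condition (c) of Theorem A, and the symmetric case of that theorem completes the proof. ∎
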